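# Cancelling twice: a short construction of the Kerler–Lyubashenko functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova and De Renzi proved that every unimodular ribbon category receives a braided monoidal functor from the category of 4-dimensional 2-handlebodies, sending the solid torus to the end. Their proof rests on the Bobtcheva–Piergallini presentation theorem. We give a short direct proof. We verify one identity, the cancellation of a 1-handle against a 2-handle. Handle slides and independence of the auxiliary choices then follow by cancelling a diagram in two ways.

## 1. Introduction

Let $4\mathrm{HB}$ be the braided monoidal category of connected 4-dimensional 2-handlebodies up to 2-deformation.

**Theorem** ([BD, Theorem 1.1]). *Let $\mathcal C$ be a unimodular ribbon category over an algebraically closed field $k$. There is a braided monoidal functor $J:4\mathrm{HB}\to\mathcal C$ that sends the solid torus, with its Hopf algebra structure, to the Hopf algebra $\mathcal E=\int_{X\in\mathcal C}X\otimes X^*$.*

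**Previous work.** The proof in [BD] has three ingredients.

1. The category $4\mathrm{HB}$ is freely generated by a Hopf algebra satisfying a list of extra axioms. Bobtcheva and Piergallini proved this in a monograph-length paper using branched coverings [BP]. A more direct but still long proof is in [BBDP].
2. The Hopf algebra $\mathcal E$ has a two-sided integral and cointegral [L, KL].
3. The remaining axioms are checked for $\mathcal E$.

There are also direct constructions of related invariants. Bobtcheva and Messia [BM] treat Kirby links, the endomorphisms of the unit object, for categories of modules over Hopf algebras. Beliakova, De Renzi and Faes [BDF] extend this to all $\mathcal C$. They use a functor on Kirby graphs labelled by antipode-invariant central elements and two-sided quantum characters of $\mathcal E$, and they recover the invariant of [BD] through ingredient 2. Costantino, Geer, Haïoun and Patureau-Mirand build a different functor, with values in vector spaces, from skein modules, modified traces and chromatic maps [CGHP, DH].

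**What is new.** The theorem is not new; the proof is. It uses none of ingredients 1–3, and no skein modules or modified traces. We define the value $\lambda$ of a 2-handle by the one equation that makes handles cancel (Lemmas 2 and 3). We never have to show that $\lambda$ is an integral, a quantum character or antipode-invariant. Two small pictures replace these verifications (Proposition 4).

The outside inputs are the description of handlebodies by Kirby tangles, which [BD] also uses, the Reshetikhin–Turaev functor, and textbook facts on finite tensor categories. They are stated in Section 2.

**Borrowed ideas.** Opening closed components and factoring through a (co)end is Lyubashenko's method [L], also used in [BDF]. Tangles in handlebodies are Habiro's [Hab]. On projective objects, our tensor $\Omega$ is the cutting copairing of [CGHP]. Lemma 2 is a form of the Frobenius property of $\mathcal E$ [L, S1], proved here with Higman's trace map. The principle that cancellation dictates the value of the next handle appears in [W, Haï] and underlies the chromatic maps of [CGHP].

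## 2. The two categories

### The target

The category $\mathcal C$ is a finite $k$-linear ribbon category in which the projective cover $P$ of $\mathbf 1$ is self-dual. As in [BD], we take it strict monoidal and strict pivotal. We may assume that $\mathbf 1$ is simple, since otherwise $\mathcal C$ is a finite product of such categories. The tensor product is exact in each variable, and if $Q$ is projective then so are $Q^*$ and $Q\otimes X$ [EGNO, §§4.2, 6.1].

We write $c$ for the braiding, $\mathrm{coev}_X:\mathbf 1\to X\otimes X^*$ for the cup, and $\mathrm{ev}_X:X\otimes X^*\to\mathbf 1$ for the cap. Pictures are read upwards. A strand coloured $X$ stands for $X$ if it points up and for $X^*$ if it points down. The Reshetikhin–Turaev functor evaluates coloured ribbon graphs invariantly under isotopy [T, Theorem I.2.5]. A strand coloured by a tensor product has the same value as the corresponding cable of parallel strands.

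A family $F_X:U\to V\otimes X\otimes X^*\otimes W$ is *dinatural* if, for all $a:X\to X'$,
$$(1\otimes a\otimes1\otimes1)F_X=(1\otimes1\otimes a^*\otimes1)F_{X'}.$$
Let $j_X:\mathcal E\to X\otimes X^*$ be the universal dinatural family. The functor $V\otimes-\otimes W$ has a left adjoint, so it preserves ends. Hence $F_X=(1\otimes j_X\otimes1)\hat F$ for a unique $\hat F$.

The bialgebra structure of $\mathcal E$ is defined by
$$
\begin{aligned}
j_X\,\mu&=(1\otimes\mathrm{ev}_{X^*}\otimes1)(j_X\otimes j_X),& j_X\,\eta&=\mathrm{coev}_X,\\
(j_X\otimes j_Y)\,\Delta&=(1_X\otimes c_{Y\otimes Y^*,X^*})\,j_{X\otimes Y},&\varepsilon&=j_{\mathbf 1}.
\end{aligned}\tag{1}
$$

### The source

We use the standard dictionary of Kirby calculus ([BP, Proposition 2.3.1]; see also [BBDP]). The objects of $4\mathrm{HB}$ are the natural numbers, and $1$ is the solid torus. A morphism $m\to n$ is represented by a *Kirby tangle* in the cube, which consists of:

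- disjoint discs, bounded by the dotted circles;
- a framed tangle transverse to the discs, made of closed components, $m$ incoming arcs and $n$ outgoing arcs. The $i$th incoming (outgoing) arc joins the points $2i-1$ and $2i$ of the bottom (top) line.

Kirby tangles are taken modulo three moves.

- **(M1)** Isotopy, including pushing a piece of a strand through a disc.
- **(M2)** Sliding a component over a different, closed component.
- **(M3)** Adding or deleting a disc together with a closed component that meets it once, when nothing else meets that disc.

Composition is stacking, and the tensor product is juxtaposition. The identity $I$ of the object $1$ consists of a cap, a cup above it, and one disc pierced by the top of the cap and the bottom of the cup.

Let $H_m$ be the cube with $m$ U-shaped handles attached side by side to its bottom face. Let $U$ be a framed tangle of outgoing arcs in $H_m$. We obtain a Kirby tangle $[U]$ by replacing each handle with a copy of $I$, whose cup is replaced by the strands that ran through that handle. The structure morphisms of the solid torus are the following tangles $[U]$ (compare [BD, §6.3]).

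| Morphism | $m$ | The tangle $U$ |
|---|---|---|
| identity | 1 | one arc through the handle |
| braiding | 2 | one arc through each handle; the left pair of ends crosses over the right pair |
| $\mu$ | 2 | one planar arc through both handles in turn |
| $\eta$ | 0 | a cup |
| $\Delta$ | 1 | two nested arcs through the handle; both ends of the inner arc cross over the right end of the outer arc |
| $\varepsilon$ | 1 | empty |

## 3. Two algebraic lemmas

Let $G$ be the direct sum of one copy of each indecomposable projective object, and let $A=\mathrm{End}(G)$.

**Lemma 1.** *There are tensors*
$$\Omega_V=\sum_i x_i\otimes_k y_i\in\mathrm{Hom}(\mathbf 1,V)\otimes_k\mathrm{Hom}(V,\mathbf 1)$$
*whose associated linear maps $\mathrm{Hom}(V,\mathbf 1)^*\to\mathrm{Hom}(\mathbf 1,V)$ are natural in $V$ and bijective for projective $V$.*

*Proof.* Let $Q$ be an indecomposable projective. Then $\mathrm{Hom}(Q,\mathbf 1)$ is one-dimensional if $Q\cong P$ and zero otherwise. Since $P^*\cong P$, the same holds for $\mathrm{Hom}(\mathbf 1,Q)\cong\mathrm{Hom}(Q^*,\mathbf 1)$.

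So $\mathrm{Hom}(G,\mathbf 1)^*$ and $\mathrm{Hom}(\mathbf 1,G)$ are one-dimensional left $A$-modules on which the projection $e$ onto $P$ acts as $1$. Both are therefore isomorphic to the unique simple quotient of $Ae$. An isomorphism between them extends, by sums and summands, to a natural isomorphism on projectives. Since $V\mapsto\mathrm{Hom}(V,\mathbf 1)^*$ is right exact, projective presentations extend it to a natural transformation on all of $\mathcal C$. ∎

Put $\delta_V=\sum_i x_iy_i:V\to V$. This is a natural endomorphism of the identity functor. It will be the value of a disc.

For $V=X\otimes Y^*$, write $x_i=(f_i\otimes1)\,\mathrm{coev}_Y$ and $y_i=\mathrm{ev}_Y\,(g_i\otimes1)$, with $f_i:Y\to X$ and $g_i:X\to Y$. Then
$$\delta_{X\otimes Y^*}=\sum_i(f_i\otimes1)\;\mathrm{coev}_Y\;\mathrm{ev}_Y\;(g_i\otimes1).\tag{2}$$
Let $a:X\to X'$ and $b:Y'\to Y$, and let $f_i',g_i'$ belong to the pair $(X',Y')$. Naturality of $\Omega$ with respect to $a\otimes b^*$ says that
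$$\sum_i af_ib\otimes_k g_i=\sum_i f'_i\otimes_k bg'_ia.\tag{3}$$
Taking $b=1$ shows that $\sum_i f_i\otimes g_i^*$ is dinatural in $X$. So it defines a morphism
$$\phi_Y:Y\otimes Y^*\to\mathcal E,\qquad j_X\phi_Y=\sum_i f_i\otimes g_i^*.\tag{4}$$
Taking $a=1$ gives $\phi_Y(b\otimes1)=\phi_{Y'}(1\otimes b^*)$.

**Lemma 2.** *There is a morphism $\lambda:\mathcal E\to\mathbf 1$ with $\lambda\phi_Y=\mathrm{ev}_Y$ for all $Y$.*

*Proof.* First take $X=Y=G$. Since $G\otimes G^*$ is projective, Lemma 1 lets us take both $(f_i)$ and $(g_i)$ to be bases of $A$. In the algebra $B=A\otimes_kA^{\mathrm{op}}$, put $\omega=\sum f_i\otimes g_i$ and $d_a=a\otimes1-1\otimes a$. Let $a$ run through a basis of $A$, of size $r$. Left multiplication gives a sequence of right $B$-modules
$$B^r\xrightarrow{(d_a)}B\xrightarrow{\ \omega\ }B\xrightarrow{(d_a)}B^r.\tag{5}$$

This sequence is exact. By (3), $\omega(x\otimes y)=\sum f_i\otimes yxg_i$. So the kernel of $\omega$ is the kernel of $x\otimes y\mapsto yx$, which is spanned by the elements $ax\otimes y-x\otimes ya=d_a(x\otimes y)$. Next, every element of $B$ is $\sum f_i\otimes h(g_i)$ for a linear map $h:A\to A$. By (3), $d_a$ sends it to $\sum f_i\otimes\big(h(g_ia)-h(g_i)a\big)$. This vanishes for all $a$ exactly when $h$ is left multiplication by some $z$, that is, when the element is $\omega(1\otimes z)$.

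Let $B$ act on $M=G\otimes G^*$ by $a\otimes b\mapsto a\otimes b^*$. We claim that the functor $-\otimes_BM$, from finite-dimensional right $B$-modules to $\mathcal C$, is exact. It suffices to show that $\mathrm{Tor}_1^B(-,M)$ vanishes on simple modules. Since $k$ is algebraically closed, these have the form $S\otimes_kS'$. Free resolutions $R$ of $S$ and $R'$ of $S'$ give a free resolution $R\otimes_kR'$, and
$$(R\otimes_kR')\otimes_BM=(R\otimes_AG)\otimes(R'\otimes_{A^{\mathrm{op}}}G^*).$$
The functors $-\otimes_AG$ and $-\otimes_{A^{\mathrm{op}}}G^*$ are equivalences, because $G$ and $G^*$ are projective generators. As $\otimes$ is exact, this complex is acyclic in positive degrees. The claim follows.

Thus (5) gives an exact sequence
$$M^r\longrightarrow M\xrightarrow{\ N\ }M\longrightarrow M^r,\qquad N=j_G\phi_G,$$
whose outer maps have components $a\otimes1-1\otimes a^*$. The morphism $\mathrm{ev}_G$ kills the image of the first map, so $\mathrm{ev}_G=\ell N$ for some $\ell:\operatorname{im}N\to\mathbf 1$. The last map kills $j_G$, so $j_G$ lands in $\operatorname{im}N$. Put $\lambda=\ell j_G$. Then $\lambda\phi_G=\mathrm{ev}_G$.

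For any $Y$ and any $b:G\to Y$, we now have
$$\lambda\phi_Y(b\otimes1)=\lambda\phi_G(1\otimes b^*)=\mathrm{ev}_G(1\otimes b^*)=\mathrm{ev}_Y(b\otimes1).$$
The morphisms $b\otimes1$ are jointly epic, so $\lambda\phi_Y=\mathrm{ev}_Y$. ∎

For a dinatural family $F_X=(1\otimes j_X\otimes1)\hat F$, write
$$\int F_X\,dX=(1\otimes\lambda\otimes1)\hat F.$$
By uniqueness of $\hat F$, this operation commutes with precomposition and with morphisms applied to the other tensor factors. In particular, it preserves dinaturality in other variables. Integrations in different variables commute, since either order factors the family through $j_X\otimes j_{X'}$ and applies $\lambda\otimes\lambda$.

## 4. Evaluation and cancellation

A *diagram* $\Gamma$ is a framed tangle in $H_m$, made of $n$ outgoing arcs and some loops, together with disjoint discs in the cube transverse to it. The strands in each handle are flat and parallel. A Kirby tangle $T$ gives a diagram $\overline T$ by closing its $i$th incoming arc through the $i$th handle.

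A *marking* of $\Gamma$ consists of a coorientation of each disc, and an orientation and a tether for each loop. A *tether* is a thin band in the cube from a short segment of the loop to the top line. Tethers are disjoint from one another and otherwise miss the diagram. They do not end between the two ends of an arc.

To *open* a loop, pull the segment along the tether until it protrudes from the top as a cap, and delete this cap. We attach and twist the tether so that the deleted cap is blackboard framed and directed from left to right. After all loops are opened, every component is an arc with adjacent ends on the top line. Each opened loop is directed towards its left end, and we direct the outgoing arcs in the same way.

Colour the components by arbitrary objects. Let $F(\Gamma)$ be the Reshetikhin–Turaev value of the opened diagram, with two extra rules.

- **Handles.** If the strands in the left leg of a handle have total colour $V$, the handle contributes $j_V:\mathcal E\to V\otimes V^*$.
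- **Discs.** Isotope the disc to be horizontal and cooriented upwards, with the strands through it vertical, blackboard framed and in a row. If their total colour is $V$, replace the disc by a coupon $\delta_V$.

Every orientation-preserving diffeomorphism of a disc is isotopic to the identity. So two ways of lining up the strands differ by conjugating the coupon by a framed braid. They give the same value because $\delta$ is natural.

Coupons slide through discs by naturality of $\delta$, and through handles by dinaturality of $j$. So a coupon can be slid along the whole length of an arc. Hence $F(\Gamma)$ is dinatural in the colour of each component. If the loops have colours $X_1,\dots,X_s$ and the outgoing arcs have colours $Z_1,\dots,Z_n$, define $J(\Gamma):\mathcal E^{\otimes m}\to\mathcal E^{\otimes n}$ by
$$(j_{Z_1}\otimes\dots\otimes j_{Z_n})\,J(\Gamma)=\int\!\cdots\!\int F(\Gamma)\,dX_1\cdots dX_s.\tag{6}$$
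Isotopies of the marked diagram in the cube do not change $J(\Gamma)$. Neither does pushing a strand through a disc, since $\delta$ commutes with cups and caps.

Now suppose that a loop $K$ meets a disc $D$ exactly once, in the direction of the coorientation. Line up the strands through $D$ with $K$ leftmost. To *cancel* $(K,D)$, delete $D$, cut the other strands there, and reconnect them by a parallel cable that runs along $K$ in place of $K$. The other loops and discs keep their markings.

**Lemma 3.** *Cancellation does not change $J(\Gamma)$.*

*Proof.* Let $X$ be the colour of $K$ and fix all other colours. Write $Y^*$ for the total colour of the other strands through $D$. It does not depend on $X$. By (2), the disc is evaluated as follows.

```
     X    Y*                     X     Y*
     |    |                    [f_i]   |
     |    |                      +-----+
   [ delta  ]    =   sum_i
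     |    |                      +-----+
     |    |                    [g_i]   |
     X    Y*                     X     Y*
```

Slide $f_i$ forwards along the opened loop $K$ to its left end. Slide $g_i$ backwards to its right end, where it appears as $g_i^*$. Below these two coupons, all of $K$ is now coloured $Y$. By (4),
$$F(\Gamma)=(1\otimes j_X\phi_Y\otimes1)\,F',$$
where $F'$ is the value of the graph below the coupons and does not depend on $X$. By Lemma 2,
$$\int F(\Gamma)\,dX=(1\otimes\mathrm{ev}_Y\otimes1)\,F'.$$
The cap $\mathrm{ev}_Y$ closes up the cable coloured $Y$. Retracting this cable along the old tether of $K$ shows that the right side is $F$ of the cancelled diagram. Now integrate over the other loops. ∎

## 5. Cancelling twice

**Proposition 4.** *The morphism $J(\Gamma)$ is independent of the marking and invariant under (M1)–(M3).*

*Proof.* We use two local pictures. Discs are drawn with double lines, and all framings are blackboard.

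```
        K       V                    K    C       K'
     +-----+    |                    |    |    +-----+
     v     ^    |                    ^    |    |     |
 D' =|=   =|====|= D              D =|====|====|=    |
     |     |    |                    |    |    |     |
     +-----+    |                    |    |    +-----+

         Step 1                           Step 2
```

**Step 1: coorientations.** Let $D$ be a disc of $\Gamma$, cooriented upwards and pierced by a cable $V$. Add a small loop $K$, with any tether, and a small disc $D'$, as in the left picture. Coorient $D'$ downwards, so that $K$ meets both discs positively.

- Cancelling $(K,D')$ gives back $\Gamma$.
- Cancelling $(K,D)$ sends $V$ backwards round $K$, and hence upwards through $D'$. Straightening this planar detour gives $\Gamma$ with the coorientation of $D$ reversed.

By Lemma 3, coorientations do not matter.

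**Step 2: orientations, tethers and slides.** Let $K$ be a loop of $\Gamma$. Take a small ball, missing the tethers, in which $K$ runs upwards. We allow a strand $C$ of another component to run beside it. Add a small loop $K'$ and a disc $D$ as in the right picture, and give $K'$ any orientation and any tether. By Step 1 we may coorient $D$ as we please, so Lemma 3 applies to both $K'$ and $K$.

- The loop $K'$ is a 0-framed meridian of $\partial D$. Move it along $\partial D$ into the position required for cancellation. Cancelling $(K',D)$ sends the other strands on a detour round a small flat circle, and so gives back $\Gamma$.
- Cancelling $(K,D)$ turns $C$ into its band sum with a parallel copy of $K$. It turns $K'$ into the band sum of a small circle with another parallel copy. This is just $K$ again, now carrying the orientation and tether of $K'$.

These two marked diagrams therefore have the same value.

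First omit $C$. Given two markings of $\Gamma$, general position lets us assume that all their tethers are disjoint. For each loop $K$ in turn, place the ball at the foot of its new tether. Mark $K'$ so that the second cancellation produces the new orientation and tether. This shows that $J(\Gamma)$ does not depend on the marking, and invariance under (M1) follows.

Now include $C$. Every handle slide takes the pictured form once $C$ has been pulled along the band of the slide. This gives (M2). Finally, (M3) is Lemma 3 with no other strands through the disc. ∎

## 6. Proof of the theorem

Put $J(m)=\mathcal E^{\otimes m}$ and $J(T)=J(\overline T)$. By Proposition 4 this is well defined on $4\mathrm{HB}$.

**Tensor products.** Juxtaposing marked diagrams gives $J(T\otimes T')=J(T)\otimes J(T')$.

**Composition.** Let $T:m\to n$ and $T':n\to p$. Mark $\overline T$ with all tethers ending to the right of its outgoing arcs. Mark $\overline{T'}$ so that the loop through the $i$th handle goes up the left leg, and call its colour $Z_i$. Then
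$$F(\overline{T'})=R\,(j_{Z_1}\otimes\dots\otimes j_{Z_n}),$$
where $R$ is the value of the part inside the cube.

Stack $T'$ on $T$ and prolong the tethers of $\overline T$ vertically, to the right of $T'$. This marks $\overline{T'\circ T}$, and $F(\overline{T'\circ T})=(R\otimes1)F(\overline T)$. By (6), integrating over the loops of $\overline T$ gives
$$R\,(j_{Z_1}\otimes\dots\otimes j_{Z_n})\,J(T)=F(\overline{T'})\,J(T).$$
Integrating over the loops of $\overline{T'}$ then gives $J(T'\circ T)=J(T')J(T)$.

**Identity, braiding and Hopf structure.** Let $U$ be a tangle of outgoing arcs in $H_m$. In the closure of $[U]$, the $i$th loop meets the $i$th disc once. Cancelling these $m$ pairs gives $U$. Since $U$ has no loops, (6) becomes
$$(j_{Z_1}\otimes\dots\otimes j_{Z_n})\,J([U])=F(U).$$
Apply this to the table in Section 2.

- For the identity, $F(U)=j_X$, so $J(I)=1_{\mathcal E}$.
- For the braiding, $F(U)=c_{X\otimes X^*,Y\otimes Y^*}(j_X\otimes j_Y)=(j_Y\otimes j_X)\,c_{\mathcal E,\mathcal E}$, so its image is $c_{\mathcal E,\mathcal E}$.
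- For $\mu,\eta,\Delta,\varepsilon$, the values $F(U)$ are the right sides of (1).

So $J$ is a braided monoidal functor that carries the bialgebra structure of the solid torus to that of $\mathcal E$. It also preserves the antipode, because a bialgebra has at most one. ∎

**Remark.** The functor $J$ is the functor $J_4$ of [BD], although the proof above does not need this. The ribbon elements of the solid torus are cups with a full twist, and (6) sends them to the ribbon elements of $\mathcal E$. The integral is a bare cap, which goes to $\lambda$. The cointegral is a cup piercing one disc, which goes to $\phi_{\mathbf 1}$. By functoriality, $(\lambda,\phi_{\mathbf 1})$ is a normalised integral–cointegral pair. Such pairs are unique up to scaling [KL], so rescaling $\Omega$ produces all of them. With matching normalisations, $J$ and $J_4$ therefore agree on the Bobtcheva–Piergallini generators.

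## References

- [BBDP] A. Beliakova, I. Bobtcheva, M. De Renzi, R. Piergallini, *Algebraic presentation of 4-dimensional 2-handlebodies and 3-dimensional cobordisms*, arXiv:2312.15986.
- [BD] A. Beliakova, M. De Renzi, *Kerler–Lyubashenko functors on 4-dimensional 2-handlebodies*, arXiv:2105.02789.
- [BDF] A. Beliakova, M. De Renzi, Q. Faes, *Quantum invariants of ribbon surfaces in 4-dimensional 2-handlebodies*, arXiv:2512.15395.
- [BM] I. Bobtcheva, M. G. Messia, *HKR-type invariants of 4-thickenings of 2-dimensional CW complexes*, Algebr. Geom. Topol. 3 (2003).
- [BP] I. Bobtcheva, R. Piergallini, *On 4-dimensional 2-handlebodies and 3-manifolds*, J. Knot Theory Ramifications 21 (2012); arXiv:1108.2717.
- [CGHP] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Skein (3+1)-TQFTs from non-semisimple ribbon categories*, SIGMA (2026), Paper 034; arXiv:2306.03225.
- [DH] T. Décoppet, B. Haïoun, *Invariants of 4-dimensional 2-handlebodies from the Temperley–Lieb category in positive characteristic*, arXiv:2512.14849.
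- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [Hab] K. Habiro, *Bottom tangles and universal invariants*, Algebr. Geom. Topol. 6 (2006).
- [Haï] B. Haïoun, *Defining extended TQFTs via handle attachments*, arXiv:2412.14649.
- [KL] T. Kerler, V. Lyubashenko, *Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners*, Lecture Notes in Math. 1765, Springer, 2001.
- [L] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).
- [S1] K. Shimizu, *On unimodular finite tensor categories*, arXiv:1402.3482.
- [T] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
- [W] K. Walker, *A universal state sum*, arXiv:2104.02101.
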